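\documentclass[aps,pre,onecolumn,amssymb,amsmath]{revtex4-1}
\usepackage{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\on}{{\rm on}}
\newcommand{\off}{{\rm off}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cI}{{\cal I}}
\begin{document}

\title{Large deviations and low-temperature breakdown of the exchange fluctuation theorem for multi-terminal harmonic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time statistics of the heat exchanged between any number of quantum harmonic reservoirs, including the effect of connecting and disconnecting them. The coupling need not be weak. We find the convex set of counting fields on which the scattering formula for the joint cumulant generating function is valid, and show that the generating function is infinite beyond it. We then prove a large deviation principle on the whole real line for every linear combination of the heats. For two terminals we obtain the long-time limit of the Jarzynski--W\'ojcik average and a necessary and sufficient condition for the steady-state fluctuation theorem. At low enough temperature, phonon pairs created by the switching make this average diverge and make the steady-state theorem for heat fail at every nonzero current. This happens however weak the coupling is, and for every switching ramp of finite duration.
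\end{abstract}
\maketitle

\section{Introduction}

Heat conduction between reservoirs at different temperatures is one of the few nonequilibrium problems whose fluctuations can be computed from a Hamiltonian. In the basic experiment $r$ reservoirs are prepared separately, connected for a time $t_M$, and disconnected. The energy $Q_\alpha$ lost by each of them is then recorded.

The distribution of these energies is constrained by fluctuation relations. For two weakly coupled systems Jarzynski and W\'ojcik \cite{JW} obtained the exchange fluctuation theorem (XFT) $\langle e^{-\Delta\beta Q_L}\rangle=1$, where $\Delta\beta=\beta_R-\beta_L$. Andrieux et al.\ \cite{Andrieux} showed that the corresponding identity for the entropy production $\Sigma=-\sum_\alpha\beta_\alpha Q_\alpha$ holds at any coupling. The long-time cumulant generating function (CGF) of a harmonic junction was found by Saito and Dhar \cite{SD}, and its transient behavior was studied in Ref.~\cite{ALW}. Multi-terminal scattering formulas of the Levitov--Lesovik type \cite{LL} are also known for bosons \cite{Gaspard}. Agarwalla, Li, Li and Wang \cite{ALLW} treated reservoirs that are connected directly. They gave a determinant formula for arbitrary time-dependent coupling, and its long-time limit when one terminal is measured. For two terminals this limit has the Gallavotti--Cohen symmetry, and they concluded that the steady-state fluctuation theorem (SSFT) holds at any coupling. Numerically they found that $\langle e^{-\Delta\beta Q_L}\rangle$ does not tend to one, which they attributed to a constant correction to the CGF. Deviations from the XFT at finite coupling are also discussed in Refs.~\cite{AH,Plyukhin}.

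However, a long-time formula controls probabilities only where the correction to it is finite. In classical systems an unbounded boundary term can make the correction diverge and change the fluctuation relation \cite{Farago,vZC,Visco}. Jak\v{s}i\'c, Pillet and Shirikyan proved global large deviation principles for classical Langevin networks \cite{JPS1} and, along suitable sequences of times, for classical Gaussian dynamical systems \cite{JPS2}. Joint classical heat fluxes were treated in Ref.~\cite{DHP}. On the quantum side, the general theory of Ref.~\cite{BPP} requires bounded interactions and excludes bosonic reservoirs, while Ref.~\cite{BPR} concerns the tails of the total heat variation. To our knowledge neither the range of validity of the long-time CGF nor the complete rate function has been obtained for quantum harmonic reservoirs.

In this paper we obtain both for the setup of Ref.~\cite{ALLW}. We also find an effect that has no classical counterpart. The rate at which the probability of a large reversed heat flow decays is bounded by a quantity independent of the temperatures. The SSFT for heat therefore fails completely once $\Delta\beta$ is large enough.

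Section II defines the model, and Sec.~III gives the generating function at finite time. Its long-time limit is stated in Sec.~IV and the large deviation principle in Sec.~V. In Sec.~VI we turn to two terminals and discuss the XFT, the SSFT and the effect of low temperature. Section VII concludes. The longer proofs are in the appendices. We set $\hbar=k_{\rm B}=1$.

\section{Model Hamiltonian}

Each terminal is an infinite collection of oscillators. In mass-normalized coordinates the Hamiltonians of the terminals and of their interaction are
\be
{\cal H}_\alpha=\tfrac12 p_\alpha^Tp_\alpha+\tfrac12 u_\alpha^TK^\alpha u_\alpha ,\qquad
{\cal H}_T(t)=\tfrac12 (Bu)^Tv(t)\,(Bu).
\ee
Here $B$ selects a finite number $m$ of contact coordinates, and $v(t)$ is a real symmetric $m\times m$ matrix that vanishes outside $[0,t_M]$. The coupling is switched on during $[0,t_1]$, has the constant value $v$ on $[t_1,t_M-t_2]$, and is switched off during $[t_M-t_2,t_M]$. The two ramps are arbitrary bounded, piecewise continuous profiles, kept fixed as $t_M\to\infty$. Sudden switching is the case $t_1=t_2=0$.

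Let $K_0=\bigoplus_\alpha K^\alpha$, and let $g^r(z)=B(z^2-K_0)^{-1}B^T$, ${\rm Im}\,z>0$, be the retarded surface Green's function. We assume the following throughout.
\begin{itemize}
\item[(H1)] The terminals are pinned: $\omega_-^2\le K_0\le\omega_+^2$ with $\omega_->0$.
\item[(H2)] $g^r(z)$ extends continuously to the real axis.
\item[(H3)] $\det[1-g^r(z)v]\ne0$ for ${\rm Im}\,z\ge0$.
\end{itemize}
The last condition says that the connected system is stable and has no bound state or band-edge resonance. As an example take the two semi-infinite chains of Ref.~\cite{ALLW}, with spring constant $k$, on-site potential $k_0>0$ and one interface bond $k_{12}$. For each chain $g^r=-\lambda/k$ with $|\lambda|\le1$. The determinant is $1-(k_{12}\lambda/k)^2$, so the assumptions hold for all $|k_{12}|<k$.

We define the spectral function, the $T$ matrix and the scattering matrix by
\be
\gamma(\omega)=i\,{\rm sgn}(\omega)\,[g^r-g^{r\dagger}],\qquad
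\Theta(\omega)=(1-vg^r)^{-1}v,\qquad
\cS(\omega)=1-i\,{\rm sgn}(\omega)\,\gamma^{1/2}\Theta\gamma^{1/2}.
\ee
All three are continuous. The matrix $\gamma\ge0$ is real, even in $\omega$, block diagonal in the terminals, and zero outside the band $\omega_-\le|\omega|\le\omega_+$. The matrix $\cS$ is unitary and symmetric, and $\cS(-\omega)$ is the complex conjugate of $\cS(\omega)$.

\section{Initial preparation and generating function at finite time}

The initial state is $\rho_0\propto\exp(-\sum_\alpha\beta_\alpha{\cal H}_\alpha)$. All ${\cal H}_\alpha$ are measured at $t=0$ and at $t=t_M$, and $Q_\alpha$ is the first outcome minus the second. With ${\cal U}$ the evolution operator, the generating function is
\be
\cZ_{t_M}(\vec s)=\big\langle e^{\vec s\cdot\vec Q}\big\rangle
={\rm Tr}\big[\rho_0\,e^{\vec s\cdot\vec{\cal H}}\,{\cal U}^\dagger e^{-\vec s\cdot\vec{\cal H}}\,{\cal U}\big].
\label{Zdef}
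\ee
The counting fields of Ref.~\cite{ALLW} correspond to $\vec s=i\vec\chi$. For infinite terminals the law of $\vec Q$ is defined as the limit of the laws for finite terminals. We show in Appendix B that this limit exists.

The Heisenberg equations are linear, so the dynamics is a Bogoliubov transformation. We represent it on $L^2(\mathbb R;\mathbb C^m)$, whose elements are functions of $\omega$ or, after Fourier transformation, of time. Positive frequencies stand for annihilation operators and negative ones for creation operators. We put $J={\rm sgn}\,\omega$. If the coupling equals $v$ on a time interval $\cI$, the interaction-picture propagator across $\cI$ is (see Appendix A)
\be
S\{\cI\}=1-iJ\gamma^{1/2}\,\Pi_\cI\,\Theta\,\Pi_\cI\,\gamma^{1/2},
\label{SI}
\ee
where $\Pi_\cI$ multiplies by the indicator function of $\cI$ in the time domain. These operators are bounded uniformly in $\cI$, and $S\{\mathbb R\}=\cS(\omega)$.

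Write $A^{[t]}=e^{i\omega t}Ae^{-i\omega t}$ for the time translate of an operator $A$. Let $S_1$ be the propagator across the first ramp, and $S_2$ the propagator across the second ramp placed on $[-t_2,0]$. Both differ from $1$ by a trace-class operator. The propagator of the whole experiment is
\be
S_{t_M}=S_2^{[t_M]}\,S\{[t_1,t_M-t_2]\}\,S_1 .
\label{St}
\ee
All these operators are $J$-unitary, which means $S^\dagger JS=SJS^\dagger=J$.

Let $\tau(\vec s)$ multiply the components of terminal $\alpha$ by $\tanh(s_\alpha|\omega|/2)$. Frequencies outside the band carry no physical modes, and there we replace $|\omega|$ by the nearer of $\omega_\pm$. For a $J$-unitary $S$ we define
\be
\cL[S](\vec s)=\tau(\vec\beta-\vec s)+S^\dagger\tau(\vec s)\,S ,\qquad \cL_0=\cL[1].
\label{L}
\ee
The notation $\cL>0$ will mean $\cL\ge\delta$ for some $\delta>0$. Since $\tanh$ is odd and increasing, $\cL_0>0$ for every real $\vec s$. In Appendix B we prove that, for real $\vec s$,
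\be
\cZ_{t_M}(\vec s)=
\begin{cases}
D_{t_M}(\vec s)^{-1/2}&\text{if }\cL[S_{t_M}](\vec s)>0,\\
+\infty&\text{otherwise,}
\end{cases}
\qquad D_{t_M}=\det\big(\cL_0^{-1}\cL[S_{t_M}]\big).
\label{finite}
\ee
Determinant formulas for quadratic bosonic Hamiltonians are well known \cite{ALLW,FQ,QL,NM}. The form (\ref{finite}) is convenient because it also says when $\cZ$ is finite. It is the quantum counterpart of the positivity criterion of Ref.~\cite{JPS2}.

\section{Long-time result for the joint CGF}

At long times the propagator has two different limits, depending on the end from which it is viewed. These are
\be
S_\on=S\{[t_1,\infty)\}\,S_1,\qquad S_\off=S_2\,S\{(-\infty,-t_2]\}.
\ee
The first describes a coupling that is switched on and left on. The second describes a coupling that has always been present and is switched off at time zero. We define
\be
\cD=\big\{\vec s\in\mathbb R^r:\ \cL[S_\on](\vec s)>0\ \text{ and }\ \cL[S_\off](\vec s)>0\big\}.
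\label{D}
\ee
This set is open and convex. It contains $\vec 0$, $\vec\beta$ and the box $0<s_\alpha<\beta_\alpha$.

Our first main result, proved in Appendix C, has two parts. For $\vec s\in\cD$,
\be
\lim_{t_M\to\infty}\frac{\ln\cZ_{t_M}(\vec s)}{t_M}=\cF(\vec s)
=-\int_0^\infty\frac{d\omega}{2\pi}\,\ln\det\Big[1+f\big(1-e^{s\omega}\cS^\dagger e^{-s\omega}\cS\big)\Big],
\label{F}
\ee
where $s$ and $f$ are the diagonal matrices with entries $s_\alpha$ and $f_\alpha=(e^{\beta_\alpha\omega}-1)^{-1}$. For $\vec s$ outside the closure of $\cD$,
\be
\cZ_{t_M}(\vec s)=+\infty\quad\text{for all sufficiently large }t_M .
\label{inf}
\ee

The right side of Eq.~(\ref{F}) is the expected scattering formula \cite{Gaspard}. It is analytic on $\cD$ and independent of the ramps. It is unchanged by a common shift of the $s_\alpha$ and, because $\cS$ is symmetric, by $\vec s\to\vec\beta-\vec s$. The new information is its exact range of validity. The set $\cD$ depends on the ramps, and need not share the symmetries of the formula.

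If only $s_\alpha=\theta$ is nonzero, unitarity of $\cS$ and the identity $\det(1+AA')=\det(1+A'A)$ reduce the determinant in Eq.~(\ref{F}) to
\be
\det\Big[1-\sum_{\alpha'\ne\alpha}\cS_{\alpha\alpha'}\cS_{\alpha\alpha'}^\dagger\,{\cal K}_{\alpha'\alpha}(\theta)\Big],\qquad
{\cal K}_{\alpha'\alpha}=f_\alpha(1+f_{\alpha'})(e^{\theta\omega}-1)+f_{\alpha'}(1+f_\alpha)(e^{-\theta\omega}-1).
\label{single}
\ee
This is the form found in Ref.~\cite{ALLW}.

\section{Large deviations of heat}

Fix a real vector $\vec c$ and consider $Q=\vec c\cdot\vec Q$. This includes the heat of each terminal, the entropy production, and the work $W=-\sum_\alpha Q_\alpha$. Let $(\theta_-,\theta_+)\ni0$ be the interval on which $\theta\vec c\in\cD$, write $\cF(\theta)$ for $\cF(\theta\vec c)$, and set
\be
I(q)=\sup_{\theta_-<\theta<\theta_+}\big[\theta q-\cF(\theta)\big].
\label{I}
\ee
Our second main result is that $Q/t_M$ obeys a large deviation principle on the whole real line with this rate function. That is, for every closed set $C$ and every open set $O$,
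\be
\limsup_{t_M\to\infty}\frac{\ln P(Q/t_M\in C)}{t_M}\le-\inf_C I,\qquad
\liminf_{t_M\to\infty}\frac{\ln P(Q/t_M\in O)}{t_M}\ge-\inf_O I .
\label{LDP}
\ee
If $\theta_+$ is finite and $\cF'$ stays bounded there, the rate function has a linear tail,
\be
I(q)=\theta_+q-\cF(\theta_+)\quad\text{for }q\ge\cF'(\theta_+),
\ee
and similarly at $\theta_-$. Values at the endpoints are one-sided limits. For the work $\cF=0$, so $I$ consists of two half-lines of slopes $\theta_\pm$.

The G\"artner--Ellis theorem gives no lower bound on these tails. The classical proofs \cite{BD,BGR,JPS2} write the observable as a sum of independent squared Gaussian variables, a representation that is not available for the outcomes of two quantum measurements. In Appendix D we replace it by a property of the determinant: all zeros of $D_{t_M}$ near a finite endpoint $\theta_\pm$ are real.

\section{Special case: two-terminal situation}

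We now take two terminals $L$ and $R$ with $\Delta\beta=\beta_R-\beta_L>0$, and assume that $\cS_{LR}(\omega)$ does not vanish identically. The interval $(\theta_-,\theta_+)$ and the functions $\cF(\theta)$ and $I(q)$ refer to $Q_L$, so that $\vec s=(\theta,0)$.

\subsection{Exchange fluctuation theorem}

The Jarzynski--W\'ojcik average is $\cZ_{t_M}$ at $\vec s=(-\Delta\beta,0)$. This is the point $b=\beta_R$ of the line $\vec s=\vec\beta-b\vec 1$, where $\vec 1=(1,\dots,1)$. On this line $\cF=0$, and the constant term of the CGF can be found for any number of terminals. Define
\be
Y[S]=(S^\dagger\cL_0S)^{-1}\big[\tau(b\vec 1)-S^\dagger\tau(b\vec 1)S\big],
\label{Y}
\ee
with $\cL_0$ taken at $\vec s=\vec\beta-b\vec 1$. In Appendix E we show that $Y[S_\on]$ and $Y[S_\off]$ are trace class and that
\be
\lim_{t_M\to\infty}\big\langle e^{-\Sigma+bW}\big\rangle=
\begin{cases}
\big[\det(1+Y[S_\on])\,\det(1+Y[S_\off])\big]^{-1/2}&\text{if }\vec\beta-b\vec1\in\cD,\\
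+\infty&\text{otherwise.}
\end{cases}
\label{XFT}
\ee
In particular, $\langle e^{-\Delta\beta Q_L}\rangle$ has a finite long-time limit if and only if $\Delta\beta<|\theta_-|$. The limit is a product of one factor from the connection and one from the disconnection. A factorization of this kind is known for the energy statistics of return to equilibrium \cite{JPPP}.

\subsection{Steady-state fluctuation theorem}

The SSFT states that the currents $q$ and $-q$ have probabilities in the ratio $e^{\Delta\beta\,q\,t_M}$, to exponential order. By Eq.~(\ref{LDP}) this is the relation
\be
I(-q)-I(q)=\Delta\beta\,q .
\label{SSFT}
\ee
Put $d_+=\theta_++\Delta\beta/2$ and $d_-=|\theta_-|-\Delta\beta/2$. There are exactly three possibilities.
\begin{itemize}
\item[(a)] If $d_-=d_+$, Eq.~(\ref{SSFT}) holds for all $q$.
\item[(b)] If $0<d_-\ne d_+$, it holds if and only if $|q|\le\cF'(d-\Delta\beta/2)$, where $d=\min(d_-,d_+)$.
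\item[(c)] If $d_-\le0$, it fails for every $q\ne0$. Instead, for $q>0$,
\be
I(-q)-I(q)\le2|\theta_-|\,q ,
\label{slope}
\ee
with equality if and only if $q\le\cF'(\theta_-)$.
\end{itemize}

To see this, let ${\cal T}_j(\omega)$ be the eigenvalues of $\cS_{LR}\cS_{LR}^\dagger$. By Eq.~(\ref{single}), $\cF$ is an integral of terms $-\ln[1-{\cal T}_j{\cal K}_{RL}(\theta)]$. The function ${\cal K}_{RL}$ is strictly convex and symmetric about $-\Delta\beta/2$. Hence $d_\pm$ are finite, and $\Phi(x)=\cF(x-\Delta\beta/2)$ extends to an even, analytic, strictly convex function on $|x|<\max(d_-,d_+)$. Equation (\ref{I}) gives
\be
I(-q)-I(q)-\Delta\beta\,q=\sup_{-d_+<x<d_-}[xq-\Phi(x)]-\sup_{-d_-<x<d_+}[xq-\Phi(x)].
\ee
Let $q>0$. If $d_->0$, both suprema can be restricted to $x\ge0$. They are equal exactly when $d_-=d_+$ or $q\le\Phi'(d)$, which proves (a) and (b).

If $d_-\le0$, then $\cF$ is increasing on $(\theta_-,\theta_+)$, so $I(-q)=|\theta_-|q-\cF(\theta_-)$. Also $I(q)\ge-|\theta_-|q-\cF(\theta_-)$, with equality exactly for $q\le\cF'(\theta_-)$. This proves Eq.~(\ref{slope}). For $d_-<0$ we have $2|\theta_-|<\Delta\beta$. For $d_-=0$ we have $\cF'(\theta_-)=0$, so the inequality is strict. In both cases Eq.~(\ref{SSFT}) fails.

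\subsection{Effect of low temperature}

Let $P_L$ project on terminal $L$, let $P_\pm=(1\pm J)/2$, and define
\be
n=\|P_LP_+S_\off P_-\|^2 .
\ee
This is the largest mean occupation of a mode of $L$ after the terminals are disconnected at zero temperature. It depends on the coupling and on the final ramp, but not on $\vec\beta$. We assume that the block $\gamma_L(\omega)$ is invertible at some frequency. This is automatic when $L$ is attached through a single coordinate.

Our third main result is that $n>0$ for every ramp, and that
\be
|\theta_-|\le\theta_0=\frac1{\omega_-}\ln\Big(1+\frac1n\Big)\quad\text{at all temperatures.}
\label{theta0}
\ee
It follows from Eq.~(\ref{XFT}) that $\langle e^{-\Delta\beta Q_L}\rangle\to\infty$ when $\Delta\beta\ge\theta_0$. When $\Delta\beta\ge2\theta_0$ we are in case (c), and the SSFT fails at every nonzero current. The asymmetry $I(-q)-I(q)$ is then at most $2\theta_0q$, however large $\Delta\beta$ becomes.

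We first prove the bound. For a unit vector $\phi$ in the range of $P_LP_+$, $J$-unitarity gives
\[
\|S_\off^\dagger\phi\|^2=1+2\|P_-S_\off^\dagger\phi\|^2 .
\]
Hence $\|P_LS_\off\|^2\ge1+2n$. For $\theta<0$, Eq.~(\ref{L}) gives
\be
\cL[S_\off](\theta,0)\le1-\tanh(|\theta|\omega_-/2)\,S_\off^\dagger P_LS_\off .
\ee
The right side has negative spectrum as soon as $(1+2n)\tanh(|\theta|\omega_-/2)>1$. This condition is $|\theta|>\theta_0$.

Next suppose that $n=0$, and let $\psi$ contain only negative frequencies. By Appendix A, $(S_\off-1)\psi=-iJ\gamma^{1/2}\varphi$, where $\varphi$ is square integrable and vanishes at positive times. Since $n=0$, we have $\gamma_L^{1/2}(\omega)\varphi_L(\omega)=0$ for $\omega>0$. So $\varphi_L(\omega)$ vanishes on an interval. But $\varphi_L(\omega)$ belongs to the Hardy space of a half-plane, and such a function cannot vanish on a set of positive measure unless it is zero. Therefore $P_L(S_\off-1)P_-=0$. The translates $S_\off^{[t]}$ converge strongly to $\cS(\omega)$ as $t\to\infty$, and we obtain $\cS_{LR}=0$, contrary to assumption. Thus $n>0$.

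The physical picture is simple. Disconnection leaves the modes near the contact in a squeezed state, whose phonon number has an exponential tail even at zero temperature. At low temperature this is a more probable way of depositing a large energy in $L$ than drawing it from the cold terminal.

Weak coupling helps only logarithmically. For the two chains of Sec.~II with sudden switching, Eq.~(\ref{SI}) gives $n=n_0k_{12}^2+O(|k_{12}|^3)$. Here $\sqrt{n_0}>0$ is the norm of the integral operator with kernel $\sqrt{\gamma_L(\omega)\gamma_R(\omega')}/[2\pi(\omega+\omega')]$ on positive frequencies. In the other direction, for $\theta<0$ we have $\cL_0\ge\frac12(1-e^{-\beta_L\omega_-})e^{-|\theta|\omega_+}$, while $\cL[S_\on]$ and $\cL[S_\off]$ differ from $\cL_0$ by $O(|k_{12}|)$ in norm. Therefore, as $k_{12}\to0$,
\be
\frac1{\omega_+}\ln\frac{k}{|k_{12}|}-O(1)\le|\theta_-|\le\frac2{\omega_-}\ln\frac{k}{|k_{12}|}+O(1),
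\ee
uniformly for $\beta_L$ bounded away from zero. The XFT thus requires a coupling that is exponentially small in $\Delta\beta$.

In the classical problem $\tanh$ is replaced by its argument. Then $\cL$ is homogeneous in $(\vec\beta,\vec s)$, and the ratio $|\theta_-|/\Delta\beta$ depends on the temperatures only through $\beta_R/\beta_L$. Cooling at a fixed ratio never causes a breakdown there.

\section{Conclusion}

We have found the domain of the long-time CGF of multi-terminal quantum harmonic systems, the complete rate function of every linear combination of the heats, and the long-time limit of the exchange average. The identity $\langle e^{-\Sigma}\rangle=1$ remains exact, since $\vec\beta\in\cD$ and $Y=0$ for $b=0$. It cannot be transferred to $Q_L$ by setting $Q_R=-Q_L$, because the work of switching has large deviations of the same exponential order as the heat. At low temperature these deviations dominate.

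Some cases remain open. Condition (H3) excludes bound states and the perfectly matched chain $k_{12}=k$, which is used in several of the numerical examples of Ref.~\cite{ALLW}. We have proved Eq.~(\ref{LDP}) for each linear combination of the heats, but not for the vector $\vec Q$ as a whole. Ramps whose duration grows with $t_M$ are also outside our analysis.

\appendix

\section{Derivation of Eq.~(\ref{SI})}

Let $\Omega=K_0^{1/2}$, $a=(\Omega^{1/2}u+i\Omega^{-1/2}p)/\sqrt2$ and $\psi=(a,a^\dagger)$. The free motion is generated by $L_0=\Omega\oplus(-\Omega)$, and $J={\rm sgn}\,L_0$. The freely evolving contact coordinates are
\[
C_t\psi=B(2\Omega)^{-1/2}\big(e^{-i\Omega t}a+e^{i\Omega t}a^\dagger\big).
\]
In the interaction picture the Heisenberg equations read
\be
i\dot S=JC_t^\dagger v(t)C_t\,S .
\label{eom}
\ee
Hence $S$ is $J$-unitary. The generator has finite rank, so $S-1$ is trace class on any bounded time interval.

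Now regard $\psi$ as a complex vector and put $({\cal C}\psi)(t)=C_t\psi$. We have
\be
C_tC_{t'}^\dagger=B\,\frac{\cos\Omega(t-t')}{\Omega}\,B^T,\qquad
-iC_tJC_{t'}^\dagger=-B\,\frac{\sin\Omega(t-t')}{\Omega}\,B^T .
\ee
Under the transform $\int dt\,e^{i\omega t}$ the first kernel becomes $\gamma(\omega)$. The second, restricted to $t>t'$, becomes $g^r(\omega)$. Thus ${\cal CC}^\dagger=\gamma$, and the polar decomposition of ${\cal C}$ identifies $(\ker{\cal C})^\perp$ with $(\ker\gamma)^\perp\subset L^2(\mathbb R;\mathbb C^m)$. This identification respects the terminals, and turns $L_0$ into $\omega$ and ${\cal C}$ into $\gamma^{1/2}$.

On $\ker{\cal C}$ we have $S=1$, so these modes affect neither the determinant nor the positivity condition in Eq.~(\ref{finite}). We drop them, and add $\ker\gamma$ as further modes on which $S=1$.

Integrating Eq.~(\ref{eom}) across an interval $\cI$ gives
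\be
(S-1)\psi=-iJ\gamma^{1/2}\varphi,\qquad \varphi=\Pi_\cI\,v(t)\,\big(\gamma^{1/2}\psi+g^r\varphi\big).
\label{volterra}
\ee
The second equation is of Volterra type and has a unique solution, which is supported in $\cI$. By (H2) and (H3), $\Theta$ is bounded and analytic in the upper half-plane, so it is causal. It satisfies $\Theta=v+vg^r\Theta$. For constant coupling the solution is therefore $\varphi=\Pi_\cI\Theta\Pi_\cI\gamma^{1/2}\psi$, which is Eq.~(\ref{SI}).

For unbounded $\cI$ the operator (\ref{SI}) and its adjoint are strong limits of those for bounded intervals, so $J$-unitarity persists. Finally,
\[
S_\off-1=(S_2-1)\,S\{(-\infty,-t_2]\}+\big(S\{(-\infty,-t_2]\}-1\big).
\]
Each term applied to $\psi$ has the form $-iJ\gamma^{1/2}\varphi$ with $\varphi\in L^2$ supported at negative times, as used in Sec.~VI\,C.

\section{Proof of Eq.~(\ref{finite})}

From here on we write $t$ for $t_M$ and $\cL_t$ for $\cL[S_t]$. The trace and Hilbert--Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$. We use the elementary properties of trace ideals and Fredholm determinants \cite{Simon}.

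\subsection{A norm criterion}

Let $S$ be $J$-unitary, and let ${\sf P}$ be the orthogonal projection on its graph $\{(\psi,S\psi)\}$. Define
\be
M=2{\sf P}-1,\qquad E=(\beta-s)|\omega|\oplus s|\omega|,\qquad N(\vec s)=e^{-E/2}Me^{-E/2},\qquad \nu(\vec s)=\|N(\vec s)\|.
\ee
The operator $M$ is a version of the Potapov--Ginzburg transform of $S$. We need four facts.

(i) For real $\vec s$, $\cL[S]>0$ if and only if $\nu<1$, and $\cL[S]\ge0$ if and only if $\nu\le1$. Indeed, for $\xi=(\psi,S\psi)$ we have $\langle\psi,\cL\psi\rangle=\langle\xi,\tanh(E/2)\xi\rangle$. Since $\tanh(E/2)=1-2(1+e^E)^{-1}$, for $0\le\delta<1$,
\be
{\sf P}\tanh(E/2){\sf P}\ge\delta{\sf P}\iff 2\|(1+e^E)^{-1/2}{\sf P}\|^2\le1-\delta\iff 2{\sf P}\le(1-\delta)(1+e^E).
\label{chain}
\ee
So $\cL>0$ is equivalent to $N<1$, and $\cL\ge0$ to $N\le1$. The involution $J\oplus(-J)$ commutes with $E$ and maps the graph onto its orthogonal complement. It therefore anticommutes with $N$, and the top of the spectrum of $N$ equals $\nu$.

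(ii) $\nu(\vec0)\le1-\delta_0$ with $\delta_0=\tanh(\beta_{\min}\omega_-/2)/(1+\|S\|^2)$. This follows from Eq.~(\ref{chain}), because $\cL(\vec0)=\tau(\vec\beta)$.

(iii) $\ln\nu$, and hence $\nu$, is convex. An imaginary shift of $\vec s$ multiplies $N$ on both sides by unitaries, so this is Hadamard's three-line theorem.

(iv) If $\vec s$ is complex with $|{\rm Im}\,s_\alpha|<\pi/\omega_+$ and $\cL[S]\psi=0$ for some $\psi\ne0$, then $1$ is an eigenvalue of $N(\vec s)$. In this case $\tanh(E/2)\xi$ is orthogonal to the graph. The vector $\zeta=[1+\tanh(E/2)]\xi$ is nonzero and satisfies $M\zeta=[1-\tanh(E/2)]\xi=e^{-E}\zeta$. Since $M^2=1$, the vector $e^{-E/2}\zeta$ is fixed by $N$.

By (i)--(iii), the set where $\cL[S]>0$ is open and convex, and $\cL[S]$ has strictly negative spectrum outside its closure. It contains $\vec0$, $\vec\beta$ and the open box, directly from Eq.~(\ref{L}). Applying this to the maximum of the functions $\nu$ for $S_\on$ and $S_\off$, we see that $\cD$ is open and convex. Outside the closure of $\cD$, one of $\cL[S_\on]$ and $\cL[S_\off]$ has strictly negative spectrum.

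\subsection{The determinant}

First let the terminals be finite, and let $0<s_\alpha<\beta_\alpha$. For one mode the Weyl symbol of $e^{-s\omega(a^\dagger a+1/2)}$ is $\exp[-2|a|^2\tanh(s\omega/2)]/\cosh(s\omega/2)$. Under quadratic dynamics Weyl symbols follow the classical flow, and the trace of a product of two operators is the phase-space integral of the product of their symbols. Equation (\ref{Zdef}) is therefore a Gaussian integral, equal to $(\det\cL_t)^{-1/2}$ times a factor independent of the dynamics. This factor is fixed by $\cZ=1$ for $S=1$, which gives $\cZ_t=D_t^{-1/2}$ in the box.

We extend this with Landau's theorem: the Laplace transform of a positive measure is singular at each finite endpoint of its interval of convergence \cite{Widder}. Along any line starting in the box, $D_t^{-1/2}$ is analytic as long as $\cL_t>0$. So $\cZ_t$ is finite and equal to $D_t^{-1/2}$ there. At the first point where positivity is lost, $D_t=0$. Hence $\cZ_t=\infty$ at that point and, by convexity, beyond it. This proves Eq.~(\ref{finite}) for finite terminals.

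For infinite terminals, restrict each $K^\alpha$ to an increasing sequence of finite sets of sites that contain the contacts. Put $K^\alpha=\omega_-^2$ on the remaining sites, which are then decoupled. These matrices satisfy (H1) and converge strongly. Hence the finite-rank operators $C_{t'}$ converge in norm, and by Eq.~(\ref{eom}) $S_t-1$ converges in trace norm at fixed $t$. The operators $\tau$ converge strongly, so the determinants converge.

By Eq.~(\ref{L}), $\cL_t>0$ on a neighborhood of $\vec s=\vec0$ that does not depend on the truncation. The generating functions thus converge near the origin. It follows that the laws converge weakly to a law whose generating function is $D_t^{-1/2}$ near the origin \cite{Curtiss}. We now repeat the argument of the previous paragraph along lines through the origin. Since $\cL_t-\cL_0$ is trace class, positivity can again be lost only through a zero eigenvalue, where $D_t=0$. This proves Eq.~(\ref{finite}).

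\section{Proof of Eqs.~(\ref{F}) and (\ref{inf})}

The translates of a compact operator tend strongly to zero. Equations (\ref{SI}) and (\ref{St}) therefore give
\be
S_t\to S_\on,\qquad S_t^{[-t]}\to S_\off,\qquad S_\on^{[-t]}\to\cS(\omega),\qquad S_\off^{[t]}\to\cS(\omega)
\label{strong}
\ee
strongly as $t\to\infty$, together with the adjoints. If $\vec s$ is outside the closure of $\cD$, one of $\cL[S_\on]$ and $\cL[S_\off]$ has a negative expectation value. By Eq.~(\ref{strong}) so does $\cL_t$ for large $t$. This proves Eq.~(\ref{inf}).

Now let $\vec s\in\cD$, with both operators bounded below by $\delta>0$. By Eq.~(\ref{strong}) also $\cL[\cS(\omega)]\ge\delta$. Call a function of $\omega$ \emph{regular} if it is the sum of a constant matrix and a continuous square-integrable function that vanishes at infinity. The functions $\gamma^{1/2}$, $J\gamma^{1/2}$, $\Theta$, $\tau$ and $\cL_0^{-1/2}$ are regular, as are their products and adjoints.

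\subsection{Positivity}

We use the localization method known from Schr\"odinger operators \cite{CFKS}. Choose smooth real functions $h_1,h_2$ with $h_1^2+h_2^2=1$, such that $h_1(x)=1$ for $x\le1/3$ and $h_2(x)=1$ for $x\ge2/3$. Let $\eta_j$ multiply by $h_j(t'/t)$ in the time domain.

These operators commute with every $\Pi_\cI$. Their commutator with a regular function tends to zero in norm. This is clear for convolution with an integrable kernel of compact support, where it is $O(1/t)$, and the general case follows by uniform approximation. Since $S_1-1$ and $S_2-1$ are compact, the commutators with $S_1$ and $S_2^{[t]}$ also tend to zero in norm. For the same reason $(S_1-1)\eta_2\to0$ and $(S_2^{[t]}-1)\eta_1\to0$.

For large $t$ the projection on $[t_1,t-t_2]$ agrees with the projection on $[t_1,\infty)$ on the support of $\eta_1$. On the support of $\eta_2$ it agrees with the projection on $(-\infty,t-t_2]$. Hence $(S_t-S_\on)\eta_1\to0$ and $(S_t-S_\off^{[t]})\eta_2\to0$ in norm. It follows that
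\be
\cL_t=\eta_1\cL[S_\on]\eta_1+\eta_2\cL[S_\off]^{[t]}\eta_2+o(1)\ge\delta-o(1).
\ee
So $\cZ_t=D_t^{-1/2}$ for large $t$.

\subsection{The limit}

The remaining step is a Szeg\H{o}--Kac argument \cite{Kac}. Let $\Pi$ be the projection on $[t_1,t-t_2]$. Let $\kappa(\omega)$ be a real continuous function of compact support that equals $1$ on the band, and put $\Xi=\kappa\Pi\kappa$. Then $\|\Pi\kappa\|_2^2=O(t)$. Equations (\ref{SI}) and (\ref{St}) give
\be
\|S_t-1\|_1=O(t).
\label{Ot}
\ee
If $A$ is regular and its nonconstant part has the time kernel $\check A$, then
\be
\|[A,\Pi]\|_2^2\le2\int dt'\,\|\check A(t')\|_2^2\,\min(|t'|,t)=o(t).
\ee
Write $\simeq$ for equality up to $o(t)$ in trace norm. A product of two Hilbert--Schmidt operators with norms $o(\sqrt t)$ and $O(\sqrt t)$ is negligible in this sense. Therefore
\[
A\,\Xi\simeq\Xi A,\qquad \kappa\Pi A\Pi\kappa\simeq A\,\Xi,\qquad \Xi^2\simeq\kappa^2\,\Xi .
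\]
The ramps contribute only $O(1)$ in trace norm, so $S_t-1\simeq(\cS-1)\Xi$.

Put $X_t=\cL_0^{-1/2}\cL_t\cL_0^{-1/2}-1$, and let $X(\omega)$ be the same expression with $\cS(\omega)$ in place of $S_t$. Since $X(\omega)$ vanishes outside the band, the rules above give $X_t^j\simeq X^j\Xi$ for every $j\ge1$. Thus
\be
\frac1t\,{\rm Tr}\,X_t^j\to\int_{-\infty}^\infty\frac{d\omega}{2\pi}\,{\rm tr}\,X(\omega)^j .
\ee
For large $t$ the spectra of $X_t$ and $X(\omega)$ lie in a fixed compact subset of $(-1,\infty)$, and $\|X_t\|_1=O(t)$. Approximating $x^{-1}\ln(1+x)$ uniformly by polynomials on this set gives
\be
\frac{\ln D_t}{t}\to\int_{-\infty}^\infty\frac{d\omega}{2\pi}\,\ln\frac{\det\cL[\cS(\omega)]}{\det\cL_0(\omega)} .
\ee

The integrand is even in $\omega$. For $\omega>0$ put $x=e^{-(\beta-s)\omega}$ and $y=\cS^\dagger e^{-s\omega}\cS$. Then
\[
\cL[\cS]=\frac{1-x}{1+x}+\frac{1-y}{1+y}=2(1+x)^{-1}(1-xy)(1+y)^{-1}.
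\]
As $\det(1+y)$ does not depend on $\cS$, the ratio of determinants is $\det(1-xy)/\det(1-e^{-\beta\omega})$. This is the determinant in Eq.~(\ref{F}).

\section{Proof of the large deviation principle}

We restrict all functions to the line $\vec s=\theta\vec c$ and write $\Lambda_t=\ln\cZ_t$. Since $\Lambda_t/t\to\cF$ on an open interval around zero, the upper bound in Eq.~(\ref{LDP}) follows from Chernoff's inequality. The usual exponential change of measure gives the lower bound at every $q=\cF'(\theta)$ with $\theta\in(\theta_-,\theta_+)$ \cite{DZ}. By continuity of $I$ on the closure of this range, the bound extends to its endpoints.

If $\theta_+=\infty$ and $q>\sup\cF'$, then $I(q)=\infty$ and there is nothing to prove. Up to replacing $\vec c$ by $-\vec c$, it remains to treat the case
\[
\theta_+<\infty,\qquad q>\sup\cF',\qquad I(q)=\theta_+q-\cF(\theta_+).
\]
Let $\theta_t^*$ be the upper endpoint of the interval on which $\cZ_t$ is finite. By Appendix C, $\theta_t^*\to\theta_+$.

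\subsection{The zeros near the endpoint are real}

Let $N_t$ and $\nu_t$ be the quantities of Appendix B for $S=S_t$. We have $\nu_t(\theta_t^*)=1$, and $\nu_t(0)\le1-\delta_0$ uniformly in $t$. By convexity there is a constant $c_0>0$ such that, for large $t$,
\be
\nu_t(\theta)\le1-c_0(\theta_t^*-\theta),\qquad 0\le\theta\le\theta_t^* .
\label{convex}
\ee

Suppose that $D_t(x+iy)=0$ with $y\ne0$ and $|x+iy-\theta_t^*|<\rho$, where $\rho$ is small. By fact (iv) there is a unit vector $w$ with $N_t(x+iy)w=w$. The function $\phi(z)=\langle w,N_t(z)w\rangle$ is entire and real on the real axis. Because $\|M\|=1$, it is bounded on compact sets uniformly in $t$ and $w$.

The real part of the equation $\phi(x+iy)=1$ gives $\phi(x)=1+O(\rho^2)$. Its imaginary part, divided by $y$, gives $\phi'(x)=O(\rho^2)$. Hence
\[
\nu_t(x-2\rho)\ge\phi(x-2\rho)\ge1-O(\rho^2).
\]
On the other hand, Eq.~(\ref{convex}) gives $\nu_t(x-2\rho)\le1-c_0\rho$. This is a contradiction for small $\rho$. We can therefore fix $\rho>0$, independent of $t$, such that all zeros of $D_t$ within distance $\rho$ of $\theta_t^*$ are real. None of them lies to the left of $\theta_t^*$.

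\subsection{The lower bound}

We use Landau's lemma (Ref.~\cite{Titchmarsh}, Sec.~3.9). Let $D$ be analytic with $|D(z)/D(z_0)|<e^{G}$, $G>1$, for $|z-z_0|\le\rho$. Then
\[
\Big|\frac{D'(z)}{D(z)}-\sum_j\frac1{z-z_j}\Big|\le{\rm const}\cdot\frac{G}{\rho}\quad\text{for }|z-z_0|\le\rho/4,
\]
where $z_j$ are the zeros in $|z-z_0|\le\rho/2$, counted with multiplicity.

Take $z_0=\theta_+-\rho/8$, with $\rho$ small enough that the disc lies in the strip of fact (iv). By Eq.~(\ref{Ot}), $|D_t|\le e^{O(t)}$ on the disc. By Eq.~(\ref{F}), $\ln D_t(z_0)=O(t)$. Thus $G=O(t)$, and in a fixed complex neighborhood of $\theta_+$
\be
\Lambda_t'(z)=\frac12\sum_j\frac1{z_j-z}+tR_t(z).
\label{poles}
\ee
Here all $z_j\ge\theta_t^*$ are real, and $R_t$ is analytic and bounded uniformly in $t$.

We now tilt by a parameter that depends on $t$, as in the classical proofs \cite{BD,BGR}. The derivative $\Lambda_t'$ diverges at $\theta_t^*$, while $\Lambda_t'(\theta)/t\to\cF'(\theta)<q$ for each fixed $\theta\in(0,\theta_+)$. Hence there is $\theta_t<\theta_t^*$ with $\Lambda_t'(\theta_t)=tq$, and $\theta_t\to\theta_+$. Let $\tilde P$ be the law with density $e^{\theta_tQ}/\cZ_t(\theta_t)$ with respect to $P$.

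Put $\mu_j=1/[t(z_j-\theta_t)]>0$, arranged in decreasing order and completed by zeros. Equation (\ref{poles}) gives $\frac12\sum_j\mu_j+R_t(\theta_t)=q$, so $\sum_j\mu_j$ is bounded. Integrating Eq.~(\ref{poles}) from $\theta_t$ to $\theta_t+iy/t$, we find that the characteristic function of $Q/t$ under $\tilde P$ is
\be
e^{iyq}\prod_je^{-iy\mu_j/2}(1-iy\mu_j)^{-1/2}\,\big[1+O(y^2/t)\big].
\ee
Since $\mu_j\le{\rm const}/j$, every sequence of times has a subsequence along which $(\mu_j)$ converges in $\ell^2$, to $(\bar\mu_j)$ say. Along it, $Q/t$ converges in law to $q+\frac12\sum_j\bar\mu_j(\xi_j^2-1)$, where the $\xi_j$ are independent standard Gaussian variables.

This variable lies within any $\epsilon>0$ of $q$ with positive probability. Indeed, the tail of the series is small by Chebyshev's inequality, and the finitely many remaining $\xi_j^2$ are all close to $1$ with positive probability. Hence $\liminf_t\tilde P(|Q/t-q|<\epsilon)>0$. Undoing the tilt gives
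\be
P(|Q/t-q|<\epsilon)\ge e^{\Lambda_t(\theta_t)-t\theta_t(q+\epsilon)}\,\tilde P(|Q/t-q|<\epsilon).
\ee
By convexity, $\Lambda_t(\theta_t)\ge\Lambda_t(\theta)+(\theta_t-\theta)\Lambda_t'(\theta)$. Letting first $t\to\infty$ and then $\theta\uparrow\theta_+$ yields $\liminf_t\Lambda_t(\theta_t)/t\ge\cF(\theta_+)$. Therefore
\[
\liminf_{t\to\infty}\frac1t\ln P(|Q/t-q|<\epsilon)\ge-I(q)-\theta_+\epsilon .
\]
Since $\epsilon$ is arbitrary, this completes the proof of Eq.~(\ref{LDP}).

\section{Proof of Eq.~(\ref{XFT})}

At $\vec s=\vec\beta-b\vec1$, Eqs.~(\ref{L}) and (\ref{Y}) give
\be
\cL[S]=S^\dagger\cL_0S\,(1+Y[S]).
\label{fact}
\ee
For finite $t$ we have $\det(\cL_0^{-1}S_t^\dagger\cL_0S_t)=\det S_t^\dagger\det S_t=1$, because $S_t^\dagger=JS_t^{-1}J$. Hence $D_t=\det(1+Y[S_t])$.

Let $\sigma(\omega)$ be a smooth scalar function of compact support that equals $\tanh(b\omega/2)$ on the band. Then $\tau(b\vec1)=J\sigma$ on the band, and every propagator acts as the identity outside it. Using $S^\dagger JS=J$ we obtain
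\be
Y[S]=S^{-1}\cL_0^{-1}J\,[S,\sigma].
\ee

The commutator of $\sigma$ with the projection on a half-line consists of two Hankel operators with smooth, rapidly decreasing kernels, so it is trace class. The commutators $[S_1,\sigma]$ and $[S_2,\sigma]$ are trace class too. By Eq.~(\ref{SI}) it follows that $Y[S_\on]$ and $Y[S_\off]$ are trace class.

Now expand $[S_t,\sigma]$ by the Leibniz rule, using
\[
\Pi_{[t_1,t-t_2]}=\Pi_{[t_1,\infty)}+\Pi_{(-\infty,t-t_2]}-1 .
\]
Two kinds of terms appear in $Y[S_t]$. The first kind contains one of the fixed trace-class operators $[S_1,\sigma]$ and $[\Pi_{[t_1,\infty)},\sigma]$. The other factors, including $S_t^{-1}=JS_t^\dagger J$, are uniformly bounded and converge strongly together with their adjoints. These terms therefore converge in trace norm, and their limits add up to $Y[S_\on]$. The second kind contains the translate by $t$ of $[S_2,\sigma]$ or of $[\Pi_{(-\infty,-t_2]},\sigma]$. After translation by $-t$, these terms converge in the same way to $Y[S_\off]$. Thus
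\be
\big\|Y[S_t]-Y[S_\on]-Y[S_\off]^{[t]}\big\|_1\to0 .
\ee

Since $e^{i\omega t}$ tends weakly to zero, the product $Y[S_\on]\,Y[S_\off]^{[t]}$ tends to zero in trace norm. By continuity of the Fredholm determinant,
\be
D_t\to\det(1+Y[S_\on])\,\det(1+Y[S_\off]).
\ee
For $\vec s\in\cD$ both factors are positive by Eq.~(\ref{fact}), and $\cZ_t=D_t^{-1/2}$ for large $t$ by Appendix C. On the boundary of $\cD$ one of $\cL[S_\on]$ and $\cL[S_\off]$ is not invertible. The corresponding factor then vanishes, and $\cZ_t\to\infty$ by Eq.~(\ref{finite}). Outside the closure of $\cD$, Eq.~(\ref{inf}) applies. This proves Eq.~(\ref{XFT}).

\begin{thebibliography}{99}
\bibitem{JW} C. Jarzynski and D. K. W\'ojcik, Phys. Rev. Lett. {\bf 92}, 230602 (2004).
\bibitem{Andrieux} D. Andrieux, P. Gaspard, T. Monnai, and S. Tasaki, New J. Phys. {\bf 11}, 043014 (2009).
\bibitem{SD} K. Saito and A. Dhar, Phys. Rev. Lett. {\bf 99}, 180601 (2007).
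\bibitem{ALW} B. K. Agarwalla, B. Li, and J.-S. Wang, Phys. Rev. E {\bf 85}, 051142 (2012).
\bibitem{LL} L. S. Levitov and G. B. Lesovik, JETP Lett. {\bf 58}, 230 (1993).
\bibitem{Gaspard} P. Gaspard, Ann. Phys. (Berlin) {\bf 527}, 663 (2015).
\bibitem{ALLW} B. K. Agarwalla, H. Li, B. Li, and J.-S. Wang, \emph{Exchange fluctuation theorem for heat transport between multi-terminal harmonic systems}, arXiv:1308.1604.
\bibitem{AH} S. Akagawa and N. Hatano, arXiv:0904.1443.
\bibitem{Plyukhin} A. V. Plyukhin, arXiv:2411.10146.
\bibitem{Farago} J. Farago, J. Stat. Phys. {\bf 107}, 781 (2002).
\bibitem{vZC} R. van Zon and E. G. D. Cohen, Phys. Rev. Lett. {\bf 91}, 110601 (2003).
\bibitem{Visco} P. Visco, J. Stat. Mech. P06006 (2006).
\bibitem{JPS1} V. Jak\v{s}i\'c, C.-A. Pillet, and A. Shirikyan, \emph{Entropic fluctuations in thermally driven harmonic networks}, arXiv:1606.01498.
\bibitem{JPS2} V. Jak\v{s}i\'c, C.-A. Pillet, and A. Shirikyan, \emph{Entropic fluctuations in Gaussian dynamical systems}, arXiv:1509.03244.
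\bibitem{DHP} M. Damak, M. Hammami, and C.-A. Pillet, arXiv:1905.03536.
\bibitem{BPP} T. Benoist, A. Panati, and Y. Pautrat, arXiv:1810.09999.
\bibitem{BPR} T. Benoist, A. Panati, and R. Raqu\'epas, arXiv:1802.02073.
\bibitem{FQ} Z. Fei and H. T. Quan, arXiv:1909.10350.
\bibitem{QL} Y. Qian and F. Liu, \emph{Computing characteristic functions of quantum work in phase space}, arXiv:1911.05905.
\bibitem{NM} F. Nicacio and R. N. P. Maia, arXiv:2609.16435.
\bibitem{BD} W. Bryc and A. Dembo, J. Theor. Probab. {\bf 10}, 307 (1997).
\bibitem{BGR} B. Bercu, F. Gamboa, and A. Rouault, Stoch. Process. Appl. {\bf 71}, 75 (1997).
\bibitem{JPPP} V. Jak\v{s}i\'c, J. Panangaden, A. Panati, and C.-A. Pillet, Lett. Math. Phys. {\bf 105}, 917 (2015).
\bibitem{Simon} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed. (AMS, Providence, 2005).
\bibitem{Widder} D. V. Widder, \emph{The Laplace Transform} (Princeton University Press, Princeton, 1941).
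\bibitem{Curtiss} J. H. Curtiss, Ann. Math. Stat. {\bf 13}, 430 (1942).
\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, \emph{Schr\"odinger Operators} (Springer, Berlin, 1987).
\bibitem{Kac} M. Kac, Duke Math. J. {\bf 21}, 501 (1954).
\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed. (Springer, New York, 1998), Sec.~2.3.
\bibitem{Titchmarsh} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed. (Oxford University Press, Oxford, 1986).
\end{thebibliography}

\end{document}
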